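\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\qedbox{\hbox{$\rlap{$\sqcap$}\sqcup$}}
\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\CP{\mathbb{CP}}\def\RP{\mathbb{RP}}\def\HP{\mathbb{HP}}
\def\cO{\mathcal{O}}\def\bO{\bar{\mathcal{O}}}\def\cD{\mathcal{D}}\def\cB{\mathcal{B}}
\def\cQ{\mathcal{Q}}\def\cP{\mathcal{P}}\def\cK{\mathcal{K}}\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}\def\cJ{\mathcal{J}}\def\cZ{\mathcal{Z}}
\def\Pf{\medbreak\noindent{\bf Proof:} }
\begin{document}
\title[One Bott factor suffices]{One Bott factor suffices: positive scalar curvature for products of cyclic and quaternion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $M$ be a closed spin manifold whose fundamental group is abelian or is a product of spherical space form groups. We show that the Rosenberg index of $M$ vanishes if and only if the product of $M$ with a single Bott manifold admits a metric of positive scalar curvature. In general this factor cannot be omitted. We show that it can be omitted for every abelian $2$ group of rank two, which proves the Gromov--Lawson--Rosenberg conjecture for these groups.
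\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Let $M$ be a closed connected spin manifold of dimension $n$ with fundamental group $\pi$. The Dirac operator of $M$ has an index $\alpha(M)\in KO_n(C^*_r\pi)$, which vanishes if $M$ admits a metric of positive scalar curvature \cite{Ro86}. The {\it Gromov--Lawson--Rosenberg conjecture} for $\pi$ asserts the converse for $n\ge5$. A {\it Bott manifold} is a closed simply connected spin manifold $B$ of dimension $8$ with $\hat A(B)=1$. Multiplication by $B$ induces the periodicity isomorphism on indices. Rosenberg and Stolz \cite{RS95} proved:

\begin{theorem}\label{T1.1}
Let $\pi$ be finite. Then $\alpha(M)=0$ if and only if $M\times B^j$ admits a metric of positive scalar curvature for some $j$.
\end{theorem}

Their argument takes place after inverting $B$ and does not bound $j$. To bound $j$ is a problem in connective $K$ theory. Botvinnik, Gilkey, and Stolz \cite{BGS97} used the eta invariant to show that one may take $j=0$ if $n\ge5$ and every Sylow subgroup of $\pi$ is cyclic or is a quaternion group $Q_\ell$. This covers the spherical space form groups. Barrera-Yanez and Gilkey \cite{BYG} then determined the groups $\widetilde{ko}_{4k-1}(BQ_\ell)$. In this paper we treat products with any number of factors of any orders:

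\begin{theorem}\label{T1.2}
Let $\pi=\Z^q\times\pi_0$, where $\pi_0$ is finite and every Sylow subgroup of $\pi_0$ is a direct product of cyclic groups and quaternion groups. The following assertions are equivalent:
\begin{enumerate}
\item $\alpha(M)=0$.
\item $M\times B$ admits a metric of positive scalar curvature.
\item $M\times X$ admits a metric of positive scalar curvature for every closed simply connected spin manifold $X$ of dimension at least $4$.
\end{enumerate}
\end{theorem}

The hypothesis holds for every finitely generated abelian group and for every product of spherical space form groups. There is no restriction on $n$, and toral classes are not excluded. Schick \cite{Sc98} showed that the conjecture fails for $\Z^4\times\Z_3$. Thus for the class of abelian groups, the least value of $j$ which always works is exactly $1$. With two cyclic factors we can remove the Bott manifold:

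\begin{theorem}\label{T1.3}
The Gromov--Lawson--Rosenberg conjecture holds for $\Z_{2^a}\times\Z_{2^b}$ for all $a$ and $b$. More generally, it holds for every finite group whose Sylow $2$ subgroup is of this form and whose other Sylow subgroups are cyclic.
\end{theorem}

Among the non-cyclic groups $\Z_{2^a}\times\Z_{2^b}$, the conjecture was known for $\Z_2\times\Z_2$ by work of Joachim and Malhotra \cite{Ma13} and for $\Z_4\times\Z_4$ by work of B\'arcenas, Garc\'\i a-Hern\'andez, and Reinauer \cite{BGR}. Malhotra \cite{Ma13} also treats $\Z_2^3$ and the periodic part of $ko_*(B\Z_2^r)$. At odd primes, there are results for atoral manifolds with elementary abelian fundamental group \cite{BR05,Ha16} and for atoral non-spin manifolds with abelian fundamental group \cite{Ha21}.

The paper is organized as follows. In Section \ref{S2}, we show that a manifold which bounds a spin orbifold with no singularities in codimension $2$ is bordant to one of positive scalar curvature. In Section \ref{S3}, we use branched covers to construct such orbifolds. In Section \ref{S4}, we attach cones on spherical space forms to the classifying space. In Section \ref{S5}, we use $K$ theory with Reality to prove Theorem \ref{T1.2}. In Section \ref{S6}, we prove Theorem \ref{T1.3}.

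Unlike the earlier proofs at the prime $2$, ours do not compute $ko_*(B\pi)$. The difficulty with products is caused by circles, since the cone on a circle is singular in codimension $2$. We replace $B$ by a branched cover of odd degree and let the monodromy of each circle rotate the normal bundle of the branch locus. This raises the codimension to $4$. The bordism sequence in Section \ref{S3} follows Conner and Floyd \cite{CF}. The use of graphs of homomorphisms in Section \ref{S6} follows \cite{BR05,Ha21}.

\section{Equivariant bordism and positive scalar curvature}\label{S2}

Let $\Omega_*$ denote spin bordism. The homology of a Thom space or of a spectrum is always reduced. A class in $\Omega_n(X)$ is {\it positive} if it has a representative of positive scalar curvature. The positive classes form a subgroup which is preserved by induced maps and by products with arbitrary classes. Let $T_*(X)\subset\Omega_*(X)$ consist of the total spaces of $\HP^2$ bundles with structure group $PSp(3)$ whose map to $X$ factors through the base. These classes are positive. We shall use the following results:

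\begin{theorem}\label{T2.1}\
\begin{enumerate}
\item {\rm\cite{GL80,RS95}} If $n\ge5$, then $M$ admits a metric of positive scalar curvature if and only if its class in $\Omega_n(B\pi)$ is positive.
\item {\rm\cite{St92}} The kernel of $\alpha:\Omega_*\rightarrow ko_*$ consists of positive classes.
\item {\rm\cite{St94}} There is a natural $2$ local isomorphism $\Omega_*(X)/T_*(X)=ko_*(X)$.
\item {\rm\cite[Section 2]{Ha08}} Equivariant surgery in codimension at least $3$ preserves the existence of an invariant metric of positive scalar curvature.
\end{enumerate}
\end{theorem}

Assertion (3) extends to spectra by suspension and passage to limits. Assertion (4) goes back to B\'erard Bergery. The next reduction is that of \cite{KS90}.

\begin{lemma}\label{L2.2}
Let $\pi$ be finite and let $x\in\Omega_n(B\pi)$ satisfy $\alpha(x)=0$. Then $x$ is the sum of a positive class and of the images of classes $x_p\in\Omega_n(BG_p)$, where $G_p$ is a Sylow $p$ subgroup, $x_p$ has $p$ power order, and $\alpha(x_p)=0$.
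\end{lemma}

\Pf By Theorem \ref{T2.1} (2), we may assume $x$ is reduced and thus is torsion. The transfer to $BG_p$ followed by the map to $B\pi$ is multiplication by the index in homology, so it is an automorphism of $\Omega_n(B\pi)_{(p)}$. Both maps preserve $\ker\alpha$. Hence their composition permutes the finite set of classes of $p$ power order in $\ker\alpha$. \qedbox

\medbreak We now fix a prime $p$ and localize all homology groups and spectra at $p$. Let $G$ be a finite $p$ group. A {\it spin $G$ manifold} is a spin manifold with an action of $G$ on the manifold and on its spin structure. It is {\it admissible} if the fixed set of every $g\ne1$ has codimension at least $4$. Let $\cO^G_n(X)$ be the bordism group of closed admissible manifolds of dimension $n$ with an invariant map to $X$; the bordisms are also required to be admissible. The usual arguments show that this is a homology theory in $X$. There are products
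$$\cO^G_*(X)\otimes\cO^{G'}_*(X')\rightarrow\cO^{G\times G'}_*(X\times X').$$
Let $\cT^G_*\subset\cO^G_*:=\cO^G_*(pt)$ be the image of the map $\cO^G_{*-8}(BPSp(3))\rightarrow\cO^G_*$ which forms the associated $\HP^2$ bundle. We set
$$\bO^G_*:=\cO^G_*/\cT^G_*.$$
Free actions are admissible, so there is a natural map $\Omega_*(BG)\rightarrow\bO^G_*$. By shrinking the fibers, we obtain invariant metrics of positive scalar curvature on the manifolds defining $\cT^G_*$. Thus the equivariant index of the Dirac operator extends $\alpha$ to a map $\bO^G_n\rightarrow KO_n(\R G)$.

\begin{lemma}\label{L2.3}
If $x\in\Omega_n(BG)$ maps to zero in $\bO^G_n$, then $x$ is positive.
\end{lemma}

\Pf After multiplying $x$ by an integer prime to $p$, there is an admissible bordism $W$ from a manifold $V$ with an invariant metric of positive scalar curvature to a free $G$ manifold representing $x$. Suppose the action on $W$ is not free. Let $H$ be a maximal isotropy group and let $W_{(H)}$ be the union of the orbits of type $G/H$. This is a compact submanifold of codimension at least $4$ whose boundary lies in $V$.

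Choose a handle decomposition of $W_{(H)}/G$ relative to its boundary. It builds an invariant neighborhood of $V\cup W_{(H)}$ from a collar of $V$ by attaching handles
$$G\times_H(D^i\times D^j\times D(U)),$$
where $U$ is the normal representation. The corresponding surgeries have codimension $j+\dim U\ge4$. We remove this neighborhood and apply Theorem \ref{T2.1} (4) to obtain a bordism of the same kind with fewer orbit types. After finitely many steps the action is free. \qedbox

\section{Branched covers}\label{S3}

Let $\cD^G_n(X)$ be the bordism group of pairs $(\Delta,\nu)$ of the following kind. The manifold $\Delta$ is a closed $G$ manifold of dimension $n-2$ with an invariant map to $X$, and $\nu$ is an equivariant Euclidean $2$ plane bundle over $\Delta$. The total space of $\nu$ is an admissible spin $G$ manifold, and the isotropy groups act on the fibers by rotations. We do not assume that $\nu$ is orientable. If $G=\{1\}$, then
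$$\cD^G_*(X)=\Omega_*(MO(2)\wedge X_+).$$

Let $k>1$ be odd and prime to $p$. Let $\nu^k$ be the quotient of $\nu$ by the rotations of order dividing $k$. A spin structure on a circle bundle extends over the disk bundle exactly when it bounds on the fibers, and this condition is unchanged by covers of odd degree. Thus pullback identifies the invariant spin structures on the total spaces of $\nu^k$ and of $\nu$.

A {\it branched cover} consists of the following data. We are given a closed admissible manifold $\bar Z$ with an invariant map to $X\times\RP^\infty$. The map to $\RP^\infty$ defines a local system with fiber $\Z_k$ and monodromy $\pm1$. We are also given an equivariant map $Z\rightarrow\bar Z$ which is a torsor under this local system away from an invariant submanifold $\Delta$ of codimension $2$. Near $\Delta$ the map is $\nu\rightarrow\nu^k$, and the local system acts by rotations. Then $Z$ is an admissible spin $G$ manifold. Let $\cB^G_n(X)$ be the bordism group of branched covers.

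\begin{lemma}\label{L3.1}
The classes $[\bar Z]$ and $[\Delta,\nu]$ define an isomorphism
$$\cB^G_n(X)=\cO^G_n(X\times\RP^\infty)\oplus\cD^G_n(X).$$
\end{lemma}

\Pf Let $D$ be the dihedral group of order $2k$. Since $k$ is prime to $p$, the isotropy groups act trivially on the fibers of an unbranched cover. Such covers are therefore classified by invariant maps to $BD$. Cutting along the boundary of a tubular neighborhood of $\Delta$ gives the exact sequence
$$\cdots\rightarrow\cO^G_n(X\times BD)\rightarrow\cB^G_n(X)\rightarrow\cD^G_n(X)\rightarrow\cO^G_{n-1}(X\times BD)\rightarrow\cdots$$
in which the last map sends $(\Delta,\nu)$ to the cover $S(\nu)\rightarrow S(\nu^k)$. The first map followed by $[\bar Z]$ is induced by $BD\rightarrow\RP^\infty$. This map has fiber $B\Z_k$ and is thus a $p$ local homology equivalence. Hence the sequence splits as asserted. \qedbox

\medbreak Given $\delta\in\cD^G_n(X)$, take the branched cover which corresponds to $(0,\delta)$ and define
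$$\Theta_k(\delta):=[Z]\in\cO^G_n(X).$$
By the uniqueness in Lemma \ref{L3.1}, $\Theta_k$ is a natural transformation of homology theories, it commutes with the formation of $\HP^2$ bundles, and
\begin{equation}\label{E3.1}
\Theta_k(\delta\times x)=\Theta_k(\delta)\times x\quad\text{for }x\in\cO^{G'}_*(X').
\end{equation}
We set $\Theta:=\Theta_3$ if $p\ne3$ and $\Theta:=\Theta_5$ if $p=3$. For the trivial group, equation (\ref{E3.1}) shows that $\Theta$ is induced by a stable map $MO(2)\rightarrow MSpin$. Let
$$\theta:ko\wedge MO(2)\rightarrow ko$$
be the associated map of $ko$ modules.

We regard $\CP^2\subset MU(1)$ as the Thom space over $\CP^1$; it is the double suspension of the cone $C\eta$ on the Hopf map. Let $v\in ku_2$ be the Bott class, let $r:ku\rightarrow ko$ be realification, and let $L$ be the Hopf bundle. The class $(L-1)/v\in ku^2(\CP^2)$ defines Wood's equivalence
\begin{equation}\label{E3.2}
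ko\wedge\CP^2\simeq\Sigma^2ku.
\end{equation}
Let $K$ be the generator of $\Omega_4$ with $\hat A(K)=2$.

\begin{lemma}\label{L3.2}\
\begin{enumerate}
\item We have $K=\Theta(\delta)$ for some $\delta\in\Omega_4(\CP^2)$.
\item The restriction of $\theta$ to $ko\wedge\CP^2$ is a unit multiple of $r\circ v$.
\end{enumerate}
\end{lemma}

\Pf Let $\Delta$ be a surface and let $\nu$ be oriented with Euler number $e$. By \cite{Hi69}, $\operatorname{sign}(Z)=k\operatorname{sign}(\bar Z)-\frac13(k^2-1)e$. Consequently
$$\hat A(\Theta_k(\Delta,\nu))=\textstyle\frac{k^2-1}{24}\,e.$$
The coefficient is a unit for our choice of $k$. We take $\delta$ to be a unit multiple of $(S^2,TS^2)$ to prove (1). The group $ko^0(\CP^2)$ is free on the generator $r(L-1)$, whose value on $(\Delta,\nu)$ is $e$. This proves (2). \qedbox

\medbreak Let $\Z_N$ be a cyclic $p$ group. Let $\tilde S^1$ be the unit circle with the rotation action of $\Z_N$ and with the non-bounding spin structure, to which the action is lifted. If $N$ is even, then both spin structures on $S^1/\Z_N$ pull back to a structure of this kind.

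\begin{lemma}\label{L3.3}
If $\nu$ has an invariant orientation, then $(\Delta,\nu)\times\tilde S^1=0$ in $\cD^{G\times\Z_N}_*$. Consequently $\Theta_k(\Delta,\nu)\times\tilde S^1=0$.
\end{lemma}

\Pf Regard $\nu$ as a complex line bundle and pull it back to $\Delta\times D^2$. Let $\Z_N$ act by scalar multiplication both on $D^2$ and on $\nu$. Over the boundary, multiplication by $z\in\tilde S^1$ identifies this bundle with the one on whose fibers $\Z_N$ acts trivially. This identification rotates $\nu$ once, so it changes the spin structure along the circle to the bounding one. Thus the spin structure extends. An element $(g,h)$ with $h\ne1$ rotates $D^2$. If $g=1$, it also rotates $\nu$. If $g\ne1$, then $\Delta^g$ has codimension at least $2$ in $\Delta$. Hence the total space is admissible. \qedbox

\section{Cyclic groups and quaternion groups}\label{S4}

We say that a spectrum is {\it even} if it is connective and of finite type and if its homology is free and is concentrated in even degrees. If $Y$ is even, then $ku_*(Y)$ is torsion free and maps onto $H_*(Y)$. If $p$ is odd, then $\Omega_*(Y)$ is torsion free. If $p=2$, then $Sq^2$ is a differential on $H^*(Y;\F_2)$.

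\begin{lemma}\label{L4.1}
Let $p=2$. Let $Y$ be even, with $Sq^2$ homology concentrated in degrees divisible by $4$. Then $ko\wedge Y$ is a wedge of $ko$ modules $\Sigma^{4i}ko$ and $\Sigma^{2i}ko\wedge C\eta$. The former are indexed by a basis of the $Sq^2$ homology and the latter by a basis of $Sq^2H^{2i}(Y;\F_2)$.
\end{lemma}

\Pf Choose classes in $H_{2i+2}(Y)$ which the dual of $Sq^2$ sends to a basis of its image. Lift them to $ku_{2i+2}(Y)=[\Sigma^{2i}C\eta,ko\wedge Y]$. We obtain a map from a wedge of modules $\Sigma^{2i}ko\wedge C\eta$ to $ko\wedge Y$. It is injective on the homotopy of $H\F_2\wedge_{ko}(\cdot)$, and the cokernel is dual to the $Sq^2$ homology. Thus the cofiber is a $ko$ module with cells in dimensions divisible by $4$. It is free since $ko_{4i-1}=0$, and it splits off since $ku_{odd}=0$. \qedbox

\medbreak Let $H$ be a finite subgroup of a compact Lie group $A$. The vertical tangent bundle of $BH\rightarrow BA$ is the pullback of the adjoint bundle. There is therefore a transfer $BA^{ad}\rightarrow BH_+$, which on bordism sends a principal $A$ bundle $P$ to $P/H$. For $H=\Z_N\subset S^1$, we denote this map by
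$$R_H:=\Sigma\CP^\infty_+\rightarrow BH_+.$$
Let $H=Q_\ell\subset Sp(1)$ be generated by a complex root of unity $\zeta$ of order $\ell/2$ and by the quaternion $\cJ$. We use the transfers of the cyclic subgroups $\langle\cJ\rangle$ and $\langle\zeta\cJ\rangle$ together with the transfer of $Q_\ell\subset Sp(1)$ to define
$$R_H:=\Sigma\CP^\infty_+\vee\Sigma\CP^\infty_+\vee BSp(1)^{ad}\rightarrow BH_+.$$
In either case, let $E_H$ be the cofiber.

\begin{lemma}\label{L4.2}
The spectrum $E_H$ is even. If $p=2$, then $Sq^2$ vanishes on $H^0(E_H;\F_2)$ and is injective on $H^{4i+2}(E_H;\F_2)$ for all $i$.
\end{lemma}

\Pf The homology of $R_H$ is free and odd. The reduced homology of $BH$ is odd and is generated by the spherical space forms in the image of $H_*(R_H)$. For $H_{4i+1}(BQ_\ell)$, this follows by periodicity from the case $i=0$. Thus $E_H$ is even. If $H$ is cyclic, then $H^{2i}(E_H)$ has rank $1$ and maps onto $H^{2i}(BH)$. For $p=2$ we obtain $H^*(E_H;\F_2)=\F_2[y]$ with $|y|=2$, and the assertions follow.

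Let $H=Q_\ell$. Each of the two cyclic subgroups lies in a maximal torus of $Sp(1)$. Thus $E_H$ is the Borel construction for $Sp(1)$ on the cofiber of
$$\Sigma S^2_+\vee\Sigma S^2_+\vee S^{ad}\rightarrow(S^3/Q_\ell)_+.$$
This cofiber has free homology in degrees $0$, $2$, and $4$. Hence $H^*(E_H;\F_2)$ is a free module over $H^*(BSp(1);\F_2)$ on generators in these degrees, and $Sq^2$ is linear. Since $H^2(E_H;\F_2)$ injects in $H^2(BH;\F_2)$, $Sq^2$ vanishes on $H^0$. It remains to show that the $Sq^2$ homology vanishes in degree $2$. By the Atiyah--Hirzebruch spectral sequence, this amounts to showing that $ko_3(E_H)=0$.

The group $ko_2(R_H)$ is generated by the products of $\eta$ with the two circles, so it injects in $ko_2(BH)$. By \cite[Section 5]{BYG}, the group $ko_3(BQ_\ell)$ has order $16\ell$. The three $\mathbb{Q}/2\Z$ valued eta invariants used there take the values
$$\textstyle(\pm\frac12,0,*),\qquad(0,\pm\frac12,*),\qquad(0,0,\pm\frac{2(\ell-1)}\ell)$$
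on $S^3/\langle\cJ\rangle$, $S^3/\langle\zeta\cJ\rangle$, and $S^3/Q_\ell$. These values generate a group of order at least $16\ell$. Thus $ko_3(R_H)$ maps onto $ko_3(BH)$, and $ko_3(E_H)=0$. \qedbox

\medbreak Let $L$ be a complex line bundle over a manifold $F$. Then $S(\C\oplus L)$ is a principal circle bundle over $\mathbb{P}(\C\oplus L)=S(\R\oplus L)$, and the stable tangent bundle of the latter is the pullback of $TF\oplus L$. This construction defines a stable map $MU(1)\rightarrow\CP^\infty_+$ which is an isomorphism on homology in positive degrees. Hence $\Sigma\CP^\infty_+=S^1\vee\Sigma MU(1)$, and we may write
$$R_H=S_H\vee F_H,$$
where $S_H$ is a wedge of one or two circles. On each summand of $R_H$, the map to $BH_+$ sends a manifold $F$ to $S(V)/H'$. Here $V$ is a vector bundle over $F$ and the subgroup $H'\subset H$ acts freely on its spheres. For the summands of $S_H$ we have $V=\C$. For the summands of $F_H$, the bundle $V$ has real rank $4$.

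Let $\Gamma=\{1,\gamma\}$ be the group of order $2$. It acts on $MU(1)$ by conjugation, and the homotopy orbit spectrum $MU(1)_{h\Gamma}$ is $MO(2)$. We let $\Gamma$ act trivially on $R_H$ and on $BH$, and we define
$$\cQ_H:=\operatorname{cofiber}(F_H\rightarrow BH_+),\qquad\cP_H:=\operatorname{cofiber}\bigl(F_H\vee(\Gamma_+\wedge S_H)\rightarrow BH_+\bigr).$$
Let $G=H_1\times\dots\times H_t$ be a product of cyclic and quaternion $p$ groups. Let $\cQ_G$, $E_G$, and $\cP_G$ be the smash products of the spectra of the factors. If we forget the action of $\Gamma$, there are maps $BG_+\rightarrow\cQ_G\rightarrow E_G\rightarrow\cP_G$. Let
$$\cZ_G:=(MU(1)\wedge\cP_G)_{h\Gamma}.$$

\begin{lemma}\label{L4.3}\
\begin{enumerate}
\item The map $\Omega_*(BG)\rightarrow\cO^G_*$ factors through $\Omega_*(\cQ_G)$.
\item The map $\Omega_*(MO(2)\wedge BG_+)\rightarrow\cD^G_*$ factors through $\Omega_*(\cZ_G)$.
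\end{enumerate}
Both factorizations commute with the formation of $\HP^2$ bundles.
\end{lemma}

\Pf We prove (2); the proof of (1) is obtained by omitting $\nu$ and the circles. The spectrum $\cZ_G$ is the total cofiber of a cube of Thom spectra whose edges are bundle transfers. By transversality, a cycle is a system of compact manifolds with faces $\Delta_I$, indexed by $I\subset\{1,\dots,t\}$. Each $\Delta_I$ carries a plane bundle $\nu$ and a principal bundle $\tilde\Delta_I$ with group $\prod_{i\notin I}H_i$. For each $i\in I$, each component of $\Delta_I$ is labelled by a summand of $R_{H_i}$ and carries the corresponding bundle $V_i$. If the summand is a circle, then the factor $\Gamma_+$ provides an orientation $o_i$ of $\nu$. For $i\notin I$, the $i$th face of $\Delta_I$ is the bundle $S(V_i)/H_i'$ over $\Delta_{I\cup\{i\}}$, and the remaining data pull back.

Over $\tilde\Delta_I$ we form the bundle with fiber $\prod_{i\in I}H_i\times_{H_i'}D(V_i)$. These pieces fit together along their faces to form a closed $G$ manifold $\Delta$. We pull $\nu$ back to each piece. For each circle label $i$, we let $H_i'$ rotate $\nu$ in the direction $o_i$, and we glue over $z\in S(V_i)$ by the rotation through $z$ in that direction, as in Lemma \ref{L3.3}. These rotations commute, so they define an equivariant plane bundle $\nu$ over $\Delta$.

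The total space of $\nu$ has an invariant spin structure over $\tilde\Delta_\emptyset$, which is the complement of a neighborhood of the zero sections of the $V_i$. As in Lemma \ref{L3.3}, this structure bounds on the normal circles of the zero sections of codimension $2$. It therefore extends uniquely, and thus equivariantly, to the whole total space. Suppose that $g=(g_i)\ne1$ fixes a point of $\Delta$. Each $g_i\ne1$ contributes the rank of $V_i$ to the codimension of the fixed set. If the sum of these ranks is $2$, then $g$ also rotates $\nu$. Thus the total space is admissible. The construction applies to bordisms and it commutes with the formation of bundles. \qedbox

\medbreak The construction in (1) commutes with products. It applies equally to branched covers, so by Lemma \ref{L3.1} it also commutes with $\Theta_k$. For $p=2$, Theorem \ref{T2.1} (3) shows that the two factorizations, the second followed by $\Theta$, induce maps
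\begin{equation}\label{E4.1}
ko_*(\cQ_G)\rightarrow\bO^G_*\qquad\text{and}\qquad ko_*(\cZ_G)\rightarrow\bO^G_*.
\end{equation}

\section{$K$ theory with Reality and the Bott manifold}\label{S5}

Let $G$ be as in Lemma \ref{L4.3}, and let $p=2$ until Theorem \ref{T5.4}. We work with spectra with an action of $\Gamma$; a map is an equivalence if the underlying map is one. Let $\Gamma$ act on $ku$ by conjugation. Let $\sigma$ be the sign representation and let $\rho=1+\sigma$. For a virtual representation $V$, let $\pi^h_VY:=\pi_0(\Sigma^{-V}Y)^{h\Gamma}$. We recall the following facts from \cite{At66,Gr18}. The homotopy fixed point spectral sequence of $ku$ has
$$E_2=\Z_{(2)}[a,\bar v,u^{\pm1}]/(2a),\qquad|a|=-\sigma,\quad|\bar v|=\rho,\quad|u|=2-2\sigma.$$
Its differentials are generated by $d_3u=a^3\bar v$. With $U=u^2$, one has
\begin{equation}\label{E5.1}
\pi^h_\star ku=\Z_{(2)}[a,\bar v,U^{\pm1}]/(2a,a^3\bar v)\ \oplus\ 2u\cdot\Z_{(2)}[\bar v,U^{\pm1}].
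\end{equation}
The Hopf map is $\eta=a\bar v$. The underlying classes of $\bar v$ and $U$ are $v$ and $1$. Inverting $\bar v$ gives $\pi^h_\star KU$, and each $(\Sigma^VKU)^{h\Gamma}$ is a suspension of $KO$. Inverting $a$ gives the homotopy of the Tate spectrum, which is the cofiber of the norm map from homotopy orbits to homotopy fixed points. Finally, the Real orientation of $ku$ makes (\ref{E3.2}) an equivalence of $ko$ modules with $\Gamma$ action:
\begin{equation}\label{E5.2}
ko\wedge\CP^2\simeq\Sigma^\rho ku.
\end{equation}

\begin{lemma}\label{L5.1}
As a $ku$ module with $\Gamma$ action, $ku\wedge\cP_G$ is a wedge of modules $\Sigma^Vku$ and $\Sigma^Vku\wedge C\eta$ whose connectivities tend to infinity.
\end{lemma}

\Pf For a single factor $H$, there is a cofiber sequence
$$S_H\wedge S^\sigma\rightarrow\cP_H\rightarrow E_H$$
whose first term is a wedge of copies of $S^\rho$. The obstructions to splitting this sequence after smashing with $ku$ lie in $[\Sigma^{-1}E_H,Y]$, where $Y=(\Sigma^\rho ku)^{h\Gamma}$. By equation (\ref{E5.1}), we have $\pi_{-1}Y=\pi_0Y=0$, and $\bar v$ identifies $\pi_jY$ with $ko_j$ for $j\ge1$. By Lemmas \ref{L4.1} and \ref{L4.2}, the obstruction group is thus a product of groups $\pi_{4i-1}Y=0$ with $i\ge0$ and of groups $[\Sigma^{2i-1}C\eta,ko]=ku_{2i+1}=0$ with $i\ge1$. Hence the sequence splits.

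It follows that $ku\wedge\cP_G$ is a finite wedge of modules $\Sigma^{j\rho}ku\wedge E$, where $E$ is a smash product of some of the $E_{H_i}$. By the K\"unneth formula, Lemma \ref{L4.1} applies to $E$. \qedbox

\medbreak A class $x\in\Omega_n(BG)$ defines a class $\hat x\in\pi^h_n(ku\wedge\cP_G)$ by means of the maps $MSpin\rightarrow ko\rightarrow ku^{h\Gamma}$ and $BG_+\rightarrow\cP_G$.

\begin{lemma}\label{L5.2}
If $\alpha(x)=0$, then $\bar v^2\hat x=0$.
\end{lemma}

\Pf By the completion theorem \cite{AS69}, the restriction of a class in $KO^*(BG)$ or in $KU^*(BG)$ to a finite skeleton comes from the equivariant $K$ theory of a point. Its pairing with $x$ therefore factors through $\alpha(x)$ and vanishes; see also \cite{RS95}.

The wedge in Lemma \ref{L5.1} is also a product, so we may consider one component of $\hat x$ at a time. After inverting $\bar v$, each component is the pairing of $x$ with a class in $KO^*(BG)$ or in $KU^*(BG)$. Thus it is annihilated by a power of $\bar v$.

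By equation (\ref{E5.1}), the $\bar v$ power torsion in $\pi^h_\star ku$ is spanned by the classes $a^iU^j$ with $i\ge3$. The $\bar v$ power torsion in the cokernel of $\eta=a\bar v$ is spanned by the classes $a^iU^j$ with $i\ge1$. Both are annihilated by $\bar v$. Since $\pi^h_\star(ku\wedge C\eta)$ is an extension of the kernel of $\eta$ by the cokernel of $\eta$, its $\bar v$ power torsion is annihilated by $\bar v^2$. \qedbox

\medbreak We now realize the Bott class by a branched cover. By equation (\ref{E5.2}), we have $ko_*(\CP^2_{h\Gamma})=\pi_*(\Sigma^\rho ku)_{h\Gamma}$.

\begin{lemma}\label{L5.3}
There is a class $\delta'\in\pi_8(\Sigma^{3\rho}ku)_{h\Gamma}$ such that $\theta(\bar v^2\delta')$ generates $ko_8$.
\end{lemma}

\Pf The class $\bar vU$ has degree $5-3\sigma=8-3\rho$ and is annihilated by $a^3$. It vanishes in the Tate spectrum, so it is the norm of a class $\delta'$. The transfer of $\bar v^2\delta'$ to $\pi_8\Sigma^2ku$ is the underlying class of $\bar v^3U$, which is $v^3$. Hence, modulo torsion, $2\bar v^2\delta'$ is the image of $v^3\in ko_8(\CP^2)$. By Lemma \ref{L3.2}, $2\theta(\bar v^2\delta')$ is a unit multiple of $r(v^4)$, and $r(v^4)$ is twice a generator. \qedbox

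\begin{theorem}\label{T5.4}
Let $p$ be any prime, let $G$ be a product of cyclic and quaternion $p$ groups, and let $x\in\Omega_n(BG)$ be a torsion class.
\begin{enumerate}
\item The class $K\times x$ maps to zero in $\bO^G_{n+4}$.
\item If $\alpha(x)=0$, then $B\times x$ maps to zero in $\bO^G_{n+8}$.
\end{enumerate}
\end{theorem}

\Pf Choose $\delta\in\Omega_4(\CP^2)$ with $\Theta(\delta)=K$. Then $K\times x=\Theta(\delta\times x)$. The map $\CP^2\wedge BG_+\rightarrow\cZ_G$ factors through $\CP^2\wedge E_G$. If $p$ is odd, then $\Omega_*(\CP^2\wedge E_G)$ is torsion free. If $p=2$, then $ko_*(\CP^2\wedge E_G)=ku_{*-2}(E_G)$ is torsion free. In either case $\delta\times x$ maps to zero. Assertion (1) now follows from Lemma \ref{L4.3} and equation (\ref{E4.1}).

The group $\Omega_8$ is generated by $B$ and $\HP^2$, and $K^2-4B$ is a multiple of $\HP^2$. Thus (2) follows from (1) if $p$ is odd. Let $p=2$ and lift $\bar v^2\delta'$ to $\delta\in\Omega_8(\CP^2_{h\Gamma})$. By Lemma \ref{L5.3}, $\Theta(\delta)$ is a unit multiple of $B$ modulo $\HP^2$. Regard $\hat x$ as an equivariant module map $\Sigma^nku\rightarrow ku\wedge\cP_G$. The image of $\delta\times x$ in
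$$ko_*\bigl((\CP^2\wedge\cP_G)_{h\Gamma}\bigr)=\pi_*(\Sigma^\rho ku\wedge\cP_G)_{h\Gamma}$$
is $\hat x_*(\bar v^2\delta')=(\bar v^2\hat x)_*\delta'$, which vanishes by Lemma \ref{L5.2}. Hence $\delta\times x$ vanishes in $ko_*(\cZ_G)$, and $\Theta(\delta)\times x=\Theta(\delta\times x)$ vanishes in $\bO^G_*$. \qedbox

\medbreak\noindent{\bf Proof of Theorem \ref{T1.2}:} Clearly (3) implies (2), and (2) implies (1) by periodicity. Assume (1); then $n\ge1$. We decompose the class of $M$ in $\Omega_n(T^q\times B\pi_0)$ as $\sum_IT^I\times x_I$, where $T^I$ runs over the coordinate subtori and $x_I\in\Omega_*(B\pi_0)$. The group $KO_*(C^*_r\pi)$ splits in the same fashion, compatibly with the index \cite{Ro86}, so $\alpha(x_I)=0$ for all $I$. By Lemma \ref{L2.2}, Lemma \ref{L2.3}, and Theorem \ref{T5.4}, the classes $K\times x_I$ and $B\times x_I$ are positive. Since $\dim X\ge4$, Theorem \ref{T2.1} (2) shows that $[X]$ is the sum of a positive class and of an element of the ideal $(K,B)\subset\Omega_*$. Thus the class of $M\times X$ is positive, and Theorem \ref{T2.1} (1) gives (3). \qedbox

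\section{The groups $\Z_N\times\Z_{N'}$}\label{S6}

Let $p=2$, let $G=\Z_N\times\Z_{N'}$ with $2\le N\le N'$, and let $d=N'/N$. Let $\cQ$ and $\cQ'$ be the spectra $\cQ_H$ of the two factors. Let $[S^1]$ be the class of the standard loop, with the bounding spin structure, in $B\Z_N$ or in $B\Z_{N'}$. Its index is $\eta$ at the sign character and is zero at the other characters. Consequently, for $\xi_0,\xi_1\in KO_*$ and for $z\in\bO^{\Z_N}_*$,
\begin{equation}\label{E6.1}
\begin{array}{l}
\alpha(\xi_0+\xi_1[S^1])=0\quad\text{implies}\quad\xi_0=0\text{ and }\eta\xi_1=0,\\
\alpha(z\times[S^1])=0\quad\text{implies}\quad\alpha(\eta z)=0.
\end{array}
\end{equation}

The scalar action of $\Z_N$ on $D(\C\oplus L)$ has two lifts to the spin structure, which differ by the sign character. We say that the lift which extends to the scalar action of $S^1$ has type $+$ and that the other has type $-$. The map $\Sigma MU(1)\rightarrow(B\Z_N)_+$ which defines $\cQ$ corresponds to one of these lifts. If we change the framing by $B\Z_N\rightarrow\RP^\infty\rightarrow SO$, we obtain a second map, which corresponds to the other. Let $\cQ^\pm\supset\cQ$ be the cofiber of the wedge of the two maps. The construction of Lemma \ref{L4.3} gives a map $ko_*(\cQ^\pm)\rightarrow\bO^{\Z_N}_*$. The index is thus defined on $ko_*(\cQ^\pm)$ and, by periodicity, on $KO_*(\cQ^\pm)$.

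The spectra $\cQ/S^1_+$ and $\Sigma^2MU(1)$ are even and have no $Sq^2$ homology. The same is then true of $\cQ^\pm/S^1_+$.

\begin{lemma}\label{L6.1}
Let $j\ge4$ and let $z\in ko_j(\cQ^\pm)$ map to zero in $H_j(\cQ^\pm)$. If $\alpha(z\times[S^1])=0$, then $z\times[S^1]=0$ in $\bO^G_{j+1}$.
\end{lemma}

\Pf Suppose first that $z=\xi_0+\xi_1[S^1]$ with $\xi_0,\xi_1\in ko_*$. By equation (\ref{E6.1}), $\eta\xi_0=0$ and $\eta^2\xi_1=0$. Thus $\xi_0$ is in the image of $r\circ v$, and $\xi_1$ either is in this image or equals $\eta B^i$ with $i\ge1$. The image of $r\circ v$ annihilates $[S^1]$ by Lemmas \ref{L3.2} and \ref{L3.3}. Since $KO_3(\R G)=0$, Theorem \ref{T5.4} shows that $B$ annihilates $\eta[S^1]\times[S^1]$. This proves the Lemma in this case. We shall reduce the general case to it.

By Lemma \ref{L4.1}, $ko\wedge\cQ^\pm/S^1_+$ is a wedge of even suspensions of $ko\wedge C\eta$. If $j$ is odd, we are therefore in the case just treated. Let $j$ be even. The map $ko_i(C\eta)\rightarrow H_i(C\eta)$ is injective for $i<4$. By Lemma \ref{L3.2}, there is a cofiber sequence
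\begin{equation}\label{E6.2}
\Sigma^{-2}KO\rightarrow KO\wedge\CP^2\stackrel\theta\longrightarrow KO\stackrel\eta\longrightarrow\Sigma^{-1}KO.
\end{equation}
Thus $\theta:ko_i(\CP^2\wedge C\eta)\rightarrow ko_i(C\eta)$ is onto for $i\ge4$, where both groups agree with the periodic ones. Hence the image of $z$ in $ko_j(\cQ^\pm/S^1_+)$ is $\theta(w)$ for some $w\in ko_j(\CP^2\wedge\cQ^\pm/S^1_+)$. By parity, $\partial w=\xi[S^1]$ with $\xi\in ko_{j-2}(\CP^2)$, and $\theta(\xi)=0$.

We claim that $\xi$ is in the image of $1-\gamma$. If $j\equiv2$ mod $4$, then $\theta$ is injective in degree $j-2$ and $\xi=0$. If $j\equiv0$ mod $4$, then $\gamma=-1$ in this degree and we must show that $\xi$ is divisible by $2$. For $j\equiv4$ mod $8$, this follows from $\theta(\xi)=0$. For $j\equiv0$ mod $8$, we smash (\ref{E6.2}) with the cofiber sequence of $S^1_+\rightarrow\cQ^\pm$. The usual diagram chase \cite[Lemma 5.7]{May01} shows that $\eta z=\xi_0+\xi_1[S^1]$ in $KO_{j+1}(\cQ^\pm)$, where $\xi_1\in KO_j$ maps to $\pm\xi$. By equation (\ref{E6.1}), $\eta\xi_1=0$. Thus $\xi_1$ is divisible by $2$, and the claim follows.

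Let $P$ be obtained from $\CP^2\wedge\cQ^\pm$ by attaching a cylinder on $\CP^2\wedge S^1$ along the maps $1\wedge[S^1]$ and $\gamma\wedge[S^1]$. It maps to $\CP^2_{h\Gamma}\wedge\cQ^\pm$. By the claim, $w$ lifts to a class $\tilde w\in ko_j(P)$, and $z-\theta(\tilde w)$ comes from $ko_j(S^1_+)$. It therefore suffices to show that $\theta(\tilde w)\times[S^1]=0$ in $\bO^G_*$.

Lift $\tilde w$ to $\Omega_j(P)$. Its image in $\cD^{\Z_N}_j$ has the form
$$\Delta=W\cup(\tilde S^1\times\Delta_0\times[0,1]).$$
Here $\nu$ is oriented over $W$, and over the cylinder it is pulled back from an oriented bundle over $\Delta_0$. The two orientations agree at one end of the cylinder and disagree at the other. We apply the construction of Lemma \ref{L3.3}, for the group $\Z_{N'}$, to $W$ alone. Attaching the resulting $W\times D^2$ gives a bordism in $\cD^G_*$ from $\Delta\times[S^1]$ to $\tilde S^1\times\Delta_0\times S^2$. On the latter manifold, $\nu$ is pulled back from a bundle over $\Delta_0\times S^2$ with an invariant orientation. By Lemma \ref{L3.3} for the group $\Z_N$, this manifold bounds. We apply $\Theta$ to complete the proof. \qedbox

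\medbreak For $m\ge2$, the group $H_{2m}(\cQ)$ is free of rank $1$. We use it to define the {\it degree} of a class in $ko_{2m}(\cQ)$.

\begin{lemma}\label{L6.2}
Let $m\ge2$ be even. Let $h\in H_{2m}(\cQ)$ be divisible by $2$ if $N\ge4$ and by $4$ if $N=2$. There is a class $z\in ko_{2m}(\cQ^\pm)$ with homology class $h$ such that $z\times[S^1]=0$ in $\bO^G_*$.
\end{lemma}

\Pf A class in $\Omega_{2m}(\cQ^\pm)$ is represented by a $\Z_N$ manifold with fixed sets $F_+$ and $F_-$ of the two types, whose normal bundles have the form $\C\oplus L$. Its homology class is determined by the pair of numbers $c_1(L)^{m-2}[F_\pm]$. A generator of $H_{2m}(\cQ)$ corresponds to $(N,0)$ or to $(0,N)$.

Let $k=N+1$ and let $\kappa=k^{m-1}$. Let $S^1$ rotate $S^2$ with weight $1$ at the north pole and weight $-1$ at the south pole. For $b$ odd, let $\lambda_b$ be the equivariant line bundle with weights $1$ and $b$ at these poles. Set
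$$\Delta=S^2\times\CP^{m-2},\qquad\nu_b=\lambda_b\otimes L,$$
where $L$ is the Hopf bundle. The total space of $\nu_b$ is spin, and the circle action lifts to the spin structure. We restrict the action to $\Z_N$ and let $z_b=\Theta_k(\Delta,\nu_b)$. By Lemma \ref{L3.3}, $z_b\times[S^1]=0$.

The group $\Z_N$ acts freely on $S(\nu_b^k)$. Thus an odd multiple of the cover $S(\nu_b)\rightarrow S(\nu_b^k)$ is freely bordant to the same multiple of the trivial cover. Up to this multiple, we obtain a branched cover from $D(\nu_b)$, a free bordism, and $k$ copies of $-D(\nu_b^k)$. Its base is bordant to a free manifold, and we add a trivial cover of a free manifold to make the base bound. This represents $z_b$ by a class in $\Omega_{2m}(\cQ^\pm)$.

A circle action with normal weights $(1,c)$, where $c\equiv1$ mod $N$, induces the lift of type $+$ exactly when $c\equiv1$ mod $2N$. Thus the north pole contributes $(1,-\kappa)$. For $b=-1$, we conjugate both normal lines at the south pole; as $m$ is even, the contribution is again $(1,-\kappa)$. For $b=k$, we conjugate only the tangent line of $S^2$, which reverses the orientation. The weights become $(1,k)$ and $(1,k^2)$, and the contribution is $(\kappa,-1)$. The homology classes of $z_{-1}$ and $z_k$ are therefore
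$$2(1,-\kappa)\qquad\text{and}\qquad(1+\kappa)(1,-1).$$
Since $m-1$ is odd, $\kappa-1$ is an odd multiple of $N$. Furthermore, $1+\kappa$ is an odd multiple of $2$ if $N\ge4$ and of $4$ if $N=2$. Thus the span of these two classes contains $(2N,0)$ if $N\ge4$ and $(4N,0)$ if $N=2$. Changing the lift by the sign character interchanges the two coordinates. \qedbox

\medbreak We say that a class in $ko_*(BG)$ is positive if it has a positive lift to $\Omega_*(BG)$; then all of its lifts are positive. Let
$$\Lambda_n:=\widetilde{ko}_n(B\Z_N\wedge B\Z_{N'})\subset ko_n(BG).$$
The projection onto this finite summand is a combination of maps induced by endomorphisms of $G$. Thus it preserves positive classes and it preserves $\ker\alpha$. Let $s\in H^1(B\Z_N;\Z_N)$ be the standard class and let $y\in H^2(B\Z_N;\Z)$ be its Bockstein. Define $s'$ and $y'$ similarly. For $n=2m+1$, set
$$\omega(x):=\langle y^ms'-d\cdot s\,y'^m,x\rangle\in\Z_{N'},$$
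where $d:\Z_N\rightarrow\Z_{N'}$ is the inclusion.

\begin{lemma}\label{L6.3}
Let $n\ge5$ and let $x\in\Lambda_n$. There are a positive class $x_0\in\Lambda_n$ and a class $z\in ko_{n-1}(\cQ)$ such that $x-x_0$ maps to $z\times[S^1]$ in $ko_n(\cQ\wedge\cQ')$. If $n$ is odd, then $\deg z\equiv\omega(x)$ mod $N'$.
\end{lemma}

\Pf Since $ko^0(\Sigma MU(1))=0$, the augmentation extends over $\cQ$ and gives a splitting $ko\wedge\cQ=ko\vee\cK$. There is a cofiber sequence $\Sigma ko\rightarrow\cK\rightarrow\cE$ whose first map is $[S^1]$, where $\cE=ko\wedge\cQ/S^1_+$. Define $\cK'$ and $\cE'$ similarly. With smash products taken over $ko$, we have cofiber sequences
$$\Sigma\cK\rightarrow\cK\wedge\cK'\rightarrow\cK\wedge\cE',\qquad\Sigma\cE'\rightarrow\cK\wedge\cE'\rightarrow\cE\wedge\cE'.$$
By Lemma \ref{L4.1}, the homotopy of $\cE\wedge\cE'$ is even and torsion free. Thus the image of $x$ in $\pi_n(\cK\wedge\cE')$ comes from $\pi_n\Sigma\cE'$.

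We use the graph of the inclusion $\Z_N\rightarrow\Z_{N'}$ to define
$$ko\wedge\Sigma MU(1)\rightarrow ko\wedge B\Z_N\rightarrow ko\wedge B\Z_N\wedge B\Z_{N'}\rightarrow\cK\wedge\cE'.$$
The source has odd cells, so this map lifts to $\Sigma\cE'$. Mod $2$, the class $sy'^i$ restricts along the graph to $sy^i$, which is non-zero on $\Sigma MU(1)$ for $i\ge1$. Hence the lift is an equivalence. The classes in $\Lambda_n$ which come from $\Sigma MU(1)$ are combinations of lens space bundles and are positive. We choose such a class $x_0$ with the same image as $x$ in $\pi_n(\cK\wedge\cE')$. The first cofiber sequence then provides $z$.

The class defining $\omega$ vanishes on the graph, so $\omega(x_0)=0$. The class $s$ extends over $\cQ$, and $y^m$ extends to a generator of $H^{2m}(\cQ)$, which we use to normalize the degree. Thus $\omega$ extends over $\cQ\wedge\cQ'$, and its value on $z\times[S^1]$ is $\deg z$. \qedbox

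\medbreak\noindent{\bf Proof of Theorem \ref{T1.3}:} The conjecture holds for cyclic groups \cite{BGS97} and for $\Z_2\times\Z_2$ \cite{Ma13}. By Theorem \ref{T2.1} and Lemma \ref{L2.2}, it suffices to let $N'\ge4$ and $n\ge5$ and to show that every $x\in\Lambda_n$ with $\alpha(x)=0$ is positive. Let $z$ be given by Lemma \ref{L6.3}. We may subtract positive classes from $x$, and we may subtract the classes of Lemma \ref{L6.2} from $z$. If we can make the homology class of $z$ vanish in this way, then $x$ is positive by Lemmas \ref{L6.1} and \ref{L2.3}. If $n$ is even, then $H_{n-1}(\cQ)=0$ and we are done. Let $n=2m+1$. We distinguish four cases.

\smallbreak(1) Let $m$ be odd and let $d>1$. Since $N\omega=0$, $\deg z$ is divisible by $d$. Map the spin lens space $S^{2m+1}/\Z_{N'}$ to $BG$ by the graph of the projection $\Z_{N'}\rightarrow\Z_N$. This gives a positive class with $\omega=d^m-d$, whose degree is thus an odd multiple of $d$. We subtract a multiple of it.

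\smallbreak(2) Let $m$ be odd and let $d=1$. The graph of multiplication by $2$ gives a positive class with $\omega=2-2^m$. As $N'\ge4$, its degree is an odd multiple of $2$. It remains to show that $\omega(x)$ is even. We work mod $2$. The class $c=ys'+sy'$ is the reduction of an integral torsion class, so $cf$ vanishes on $x$ for every polynomial $f$ in $y$ and $y'$. The image of $Sq^2$ also vanishes on $x$, and
$$Sq^2(cf)=(y^2s'+sy'^2)f+c\,Sq^2f.$$
Hence $(y+y')ys'f$ vanishes on $x$. Therefore $y^ms'$, $yy'^{m-1}s'$, and $sy'^m$ all take the same value on $x$, and $\omega(x)$ is even.

\smallbreak(3) Let $m$ be even and let $N\ge4$. Since $y^m=Sq^2y^{m-1}$ on $\cQ$, $\deg z$ is even. We apply Lemma \ref{L6.2}.

\smallbreak(4) Let $m$ be even and let $N=2$. To apply Lemma \ref{L6.2}, we must show that $\omega$ is divisible by $4$ on $\Lambda_n$. Let $m=2$. The image of $z$ in $ko_4(\Sigma^2MU(1))$ is $2\deg z$ times a generator. The boundary of this generator is $\RP^3$, which has order $8$ in $ko_3(B\Z_2)$. Thus $4$ divides $\deg z$. For general even $m$, the class $sy'^m=Sq^2(sy'^{m-1})$ vanishes on $\Lambda_n$, so $\omega(x)=\langle y^ms',x\rangle$. The sum of $m-2$ copies of the line bundle with Chern class $y$ is a spin bundle. The zero set of a generic section defines a class in $ko_5(BG)$ with the same value of $\omega$. The assertion now follows from the case $m=2$. \qedbox

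\medbreak We have not decided whether the Bott manifold can be omitted for finite abelian groups of higher rank, nor whether a single Bott manifold suffices for every finite group.

\end{document}
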